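# Star 4-colourings of graphs with maximum average degree at most 5/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandt, Ferrara, Kumbhat, Loeb, Stolee and Yancey proved that graphs with maximum average degree less than 5/2 are star 4-colourable. They used I,F-partitions, which need not exist at 5/2. We prove that maximum average degree at most 5/2 suffices. Equivalently, every graph that is not star 4-colourable has a subgraph H with 4|E(H)| ≥ 5|V(H)| + 1, and the additive constant is best possible. We also prove an extension to certain denser graphs.

## 1. Introduction

Graphs are finite and simple unless stated otherwise. A *star colouring* is a proper colouring with no 2-coloured path on four vertices, and χ_s(G) is the least number of colours in one. The maximum average degree mad(G) is the maximum of 2|E(H)|/|V(H)| over nonempty subgraphs H.

**Previous results.** An *I,F-partition* splits V(G) into a set of vertices at pairwise distance at least 3 and a set inducing a forest. Albertson et al. [1] observed that such a partition gives χ_s(G) ≤ 4. Timmons [8] obtained star 4-colourings for planar graphs of girth at least 14, and Bu et al. [4] for mad(G) < 26/11.

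The best previous result I know of is that of Brandt et al. [3]: if mad(G) < 5/2, then G has an I,F-partition, and so χ_s(G) ≤ 4. They also gave infinitely many graphs with mad(G) = 5/2 and no I,F-partition, so their route cannot reach the value 5/2. See [6] for a survey, and [5] for later work with five colours.

**New results.**

**Theorem 1.** If mad(G) ≤ 5/2, then χ_s(G) ≤ 4.

Consider the condition that 4|E(H)| ≤ 5|V(H)| + b for every nonempty subgraph H. The theorem of [3] says that b = −1 guarantees a star 4-colouring, and Theorem 1 says that b = 0 does. Section 6 shows that b = 1 does not, so Theorem 1 gives the optimal integer b. I do not raise the constant 5/2 itself; the supremum of the constants that suffice remains between 5/2 and 18/7.

Theorem 1 is the case Z = ∅ of the following result. Write e(A) for the number of edges inside A, and e(A,Z) for the number between A and Z.

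**Theorem 2.** Let Z ⊆ V(G) induce a forest. If

4e(A) + 3e(A,Z) ≤ 5|A| for all A ⊆ V(G)∖Z,

then χ_s(G) ≤ 4.

This hypothesis allows average degree arbitrarily close to 3.

**Corollary 3.** Every graph of girth at least 10 that embeds in the torus or the Klein bottle is star 4-colourable.

Indeed, Euler's formula gives mad(G) ≤ 5/2 for these graphs. Equality occurs when all faces are 10-gons, so the corollary is not covered by the bound of [3].

**Method.** We describe star colourings by orientations, as in [1]. We use the potential method of Kostochka and Yancey [7], with the basic weights 5 and 4 from [3]. The new ingredient is a class of colourings in which the fourth colour may repeat at distance two, together with two vertex conditions, *ready* and *soft*, that make induction possible in this class. The only external theorem used in the main proof is the Brooks-type theorem of [2], stated in Section 5.

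## 2. A stronger statement

### Good colourings

We use three *white* colours, the elements of ℤ₃, and one *black* colour ∗. Arithmetic on white colours is modulo 3. A *good colouring* is a colouring c together with an orientation of all edges such that:

- **(G1)** No edge joins two black vertices. If u→v and both ends are white, then c(u) = c(v)+1.
- **(G2)** If u→v, then v is the only neighbour of u with colour c(v).
- **(G3)** Every vertex has out-degree at most 2.

A good colouring is a star colouring. It is proper by (G1), and neither orientation of the middle edge of a 2-coloured four-vertex path would satisfy (G2).

Given (G1), a white vertex satisfies (G2) and (G3) exactly when it has at most one white out-neighbour and, if it has a black out-neighbour, no other black neighbour. Adding a constant to all white colours preserves goodness; we call this a *shift*.

A vertex is **soft** if it is white and has no black out-neighbour. A vertex is **ready** if it has out-degree at most 1 and, in case it is black, there is k ∈ ℤ₃ such that all its in-neighbours have colour k and its out-neighbour, if any, has colour k−1. Soft vertices are ready.

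We use two operations repeatedly.

- To *root* a tree at r, orient it towards r, choose a white colour c(r), and put c(v) = c(r) + dist(v,r). All its vertices are then soft.
- To *cap* a vertex of degree 2, colour it black and orient both edges away from it. This is legitimate when its neighbours are soft and have different colours. They then remain soft.

Rooting a path with L edges at its various vertices makes the colours of its ends differ by L, L−2, …, −L. Hence:

**(P)** If L ≥ 1, a path can be rooted so that its ends get any two different white colours. If L ≥ 2, they can get any two white colours.

### Instances

A *leg* at a vertex u stands for an edge from u to an already coloured vertex t, called its *far end*. Each leg has one of the following types, where a ∈ ℤ₃.

| Type | Colour of t | First option | Second option | Cost |
|---|---|---|---|---|
| W(a) | a | c(u) = a+1, u→t | none | 4 |
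| B(a) | ∗ | c(u) = a, u→t | none | 4 |
| S(a) | a | c(u) = a+1, u→t | c(u) = ∗, u→t | 3 |
| W⁺(a) | a | c(u) = a+1, u→t | c(u) = a−1, t→u | 3 |
| B⁺(a) | ∗ | c(u) = a, u→t | c(u) = a+1, t→u | 3 |

Legs of cost 3 are *cheap*.

An *instance* is a graph with some legs and a *level* ℓ(v) ∈ {0,1,2} for each vertex. Degrees count legs. A *solution* colours the vertices and orients the edges and legs so that:

- each leg uses one of its options;
- (G1)–(G3) hold at every vertex, each far end counting as a separate neighbour;
- vertices of level 1 are ready, and vertices of level 2 are soft.

Nothing is required at the far ends themselves.

The *potential* of a vertex set A is

ρ(A) = Σ_{v∈A} (5 − ℓ(v)) − 4e(A) − (total cost of the legs at vertices of A).

An instance is *admissible* if ρ(A) ≥ 0 for every A and no 5-cycle consists entirely of vertices of level 1.

**Theorem 4.** Every admissible instance has a solution.

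### Gluing

Let the vertex set of an instance I be partitioned as A ∪ X. Let R be a set of A–X edges, called *requests*. Form I[A;R] by deleting X and raising the level of each t ∈ A by the number of requests at t, up to a maximum level of 2.

**Lemma 5 (gluing).** Given a solution of I[A;R], one can replace each A–X edge by a leg at its end in X, of cost 3 for edges in R and cost 4 otherwise, with the following property: every solution of the resulting instance on X combines with the given solution to solve I.

*Proof.* For each black t ∈ A, fix a white colour k that appears on no out-neighbour of t. This is possible by (G3). If t is ready, take k from the definition of ready.

An edge at t that is not in R becomes a leg W(c(t)) if t is white, and B(k) if t is black. If the edge is in R, then t is ready. The edge becomes S(c(t)) if t is soft, W⁺(c(t)) if t is white and not soft, and B⁺(k) if t is black.

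We check the conditions at t. A new in-neighbour has colour c(t)+1 if t is white, has colour k if t is black, or is black with t soft. Such in-neighbours preserve (G2), readiness and softness.

A new out-neighbour can occur only if t has a request and is not soft. Then t has level 1 in I[A;R], so it has level 0 in I and exactly one request. Its out-degree therefore becomes at most 2. If t is white, its only old out-neighbour was black, so no other neighbour has the new colour c(t)−1. If t is black, its other neighbours have colour k or k−1, while the new one has colour k+1. ∎

*Proof of Theorem 2 from Theorem 4.* Give every vertex level 0, and let R consist of all edges leaving Z. Rooting each tree of G[Z] makes all of Z soft, so it solves I[Z;R]. The instance on V(G)∖Z supplied by Lemma 5 has potential 5|A| − 4e(A) − 3e(A,Z) ≥ 0, so it is admissible. Theorem 4 and Lemma 5 give a good colouring of G. ∎

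## 3. Some solvable instances

### Cycles

**Lemma 6.** Every cycle of length other than 5 has a good colouring in which all vertices are ready.

*Proof.* The length is a sum of 3s and 4s. Colour the cycle with blocks (0,1,2) and (0,∗,1,2), and let every vertex point to its predecessor. ∎

For a 5-cycle v p₁p₂p₃p₄ and any a ∈ ℤ₃ we have two good colourings.

- **Black pattern.** Root p₁p₂p₃p₄ at p₂, with colours a+1, a, a+1, a+2, and cap v. All pᵢ are soft, and v can accept new in-neighbours of colour a.
- **White pattern.** Colour v, p₁, p₂, p₃, p₄ with a, ∗, a, a+1, a+2. Use the arcs v→p₁ and v→p₄→p₃→p₂→p₁. All pᵢ are ready, and v can accept new in-neighbours of colour a+1.

### Branches

A *branch* at u is a path x y₁…y_j u with j ≥ 0 such that x has level 0 and carries a cheap leg, each yᵢ has level 1, and x, y₁, …, y_j have degree 2.

Give u a white colour r, and consider the colourings and orientations of the branch that meet all requirements at x, y₁, …, y_j. The *price* of r is:

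- 0 if the last edge can be directed into u;
- otherwise 1 if the last edge can be directed from u to a white vertex;
- otherwise 2.

If the prices of r on the branches at u sum to at most 1, these branches can be coloured so that u is soft with colour r.

**Lemma 7.** Listed in nondecreasing order, the three prices of a branch are at most

- (0,0,2) if j = 0 and the leg has type S;
- (0,1,1) if j = 0 and the leg has type W⁺;
- (0,0,1) in all other cases.

*Proof.* First let j = 0.

For S(a), capping x gives price 0 to both colours other than a.

For W⁺(a), use the second option, so c(x) = a−1. Then x→u gives price 0 to a+1, and u→x gives price at most 1 to a. The first option with u→x gives price at most 1 to a+2.

For B⁺(a), the two options with x→u give price 0 to a−1 and a. The first option with u→x gives price at most 1 to a+1.

Now let j ≥ 1, and suppose that the shorter branch at y_j has two colours r, r+1 of price 0. Using these on y_j with y_j→u gives price 0 to r−1 and r. Using r on y_j with u→y_j gives price at most 1 to r+1. In each case y_j is soft.

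By induction, only the case j = 1 with a leg W⁺(a) remains. Give x either colour b ∈ {a+1, a−1} allowed by its leg. Colour y₁ black, use x→y₁→u, and put c(u) = b−1. Then y₁ is ready, so a and a+1 have price 0. Finally, a+1 has price 0 at y₁, so u→y₁ gives price at most 1 to a+2. ∎

**Lemma 8.** Each of the following instances has a solution.

- **(a)** A single vertex with one leg, if its level is at most 1 or the leg is cheap.
- **(b)** A path x y₁…y_j z with j ≥ 0, where x and z have level 0 and one cheap leg each, and all yᵢ have level 1.
- **(c)** A vertex u of level 0 with three otherwise disjoint branches.
- **(d)** A cycle with two vertices u, x of level 0, all other vertices of level 1, and one cheap leg at u.

*Proof.* **(a)** The first option makes the vertex ready, and even soft if the far end is white. For B⁺, the second option makes it soft.

**(b)** Suppose first that neither leg has type S. Use the second option at z, which makes z white with its leg directed inwards. By Lemma 7, every colour has price at most 1 on the branch at z, so we are done.

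We may therefore assume that the leg at z is S(b). If the neighbour of z on the path can be made soft with a colour other than b, we cap z. This is possible when j ≥ 1, because at least two colours have price at most 1 on the branch at y_j. For j = 0, consider the leg at x.

- If it is W⁺(a), then x can be soft with either colour a±1.
- If it is S(a), then c(x) = a+1 works unless b = a+1. In that case b+1 ≠ a, and we exchange the roles of x and z.
- If it is B⁺(a), then the second option works unless b = a+1. In that case use the first option at z. It gives c(z) = a−1, which has price 0 by the proof of Lemma 7.

**(c)** If some branch has prices at most (0,0,1), then all nine prices sum to at most 5, so some colour has total price at most 1. Otherwise each branch has j = 0 and a white far end. Use the first option on every leg, colour u black, and direct its three edges into u.

**(d)** Call the cycle C. If the leg has type W⁺ or B⁺, use (P) to root C−x with differently coloured ends, and cap x. Then shift so that the leg can use its second option.

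Now let the leg be S(a), with far end t. Let i ≤ j be the numbers of inner vertices on the two u–x paths of C. Congruences below are modulo 3.

If i ≢ j, root C−x at u with c(u) = a+1, use u→t, and cap x.

If i ≡ j ≡ 0, then j ≥ 3. Use the same orientation, but colour the j inner vertices of the second path ∗, c(u)+1, c(u)+2, …, starting next to u. All of them are ready. The last is soft with colour c(u)+j−1 ≠ c(u)+i, so x can be capped.

If i ≡ j ≢ 0, then the path C−u has i+j ≢ 0 edges. Root it at one end w. Its other end w′ gets a different colour. Shift so that neither end has colour a. Colour u black and use w→u, u→w′ and u→t. Then w is ready, and all other white vertices are soft. ∎

## 4. A minimal counterexample

Let I be an admissible instance with no solution and with as few vertices as possible. Let G be its graph and V its vertex set. Then G is connected.

An *anchor* is a vertex of level 0 that lies on a 5-cycle whose other four vertices have level 1.

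**Claim 1.** Let A be a nonempty proper subset of V.

- (a) ρ(A) ≥ 1.
- (b) If R is empty, or is a single edge whose end in A is not an anchor, then I[A;R] has a solution.
- (c) If ρ(A) = 1, then every vertex of A with a neighbour in V∖A is an anchor.

*Proof.* Put X = V∖A. The instance I[A;∅] is admissible, so it has a solution by minimality.

(a) Suppose ρ(A) = 0. In the instance on X given by Lemma 5, a set T has potential ρ(A∪T) − ρ(A) ≥ 0. That instance is therefore admissible. Minimality and gluing solve I, a contradiction.

(b) One request lowers potentials by at most 1, so they stay nonnegative by (a). It can create a 5-cycle of level-1 vertices only if its end is an anchor. So I[A;R] is admissible, and minimality applies.

(c) Otherwise, request one edge leaving A at a non-anchor, and apply (b) and Lemma 5. In the instance on X, a proper subset T has potential at least ρ(A∪T) − 1 ≥ 0, by (a). The set X itself carries the new cheap leg, so its potential is ρ(V) − 1 + 1 ≥ 0. Again minimality and gluing solve I. ∎

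**Claim 2.** The instance I is not a cycle without legs. Every anchor has degree at least 3, and the other four vertices of its 5-cycle have degree 2.

*Proof.* Suppose I is a cycle without legs. If it has a vertex of level 0, root the remaining path using (P) and cap that vertex. Otherwise admissibility forces all levels to be 1 and the length to differ from 5, and Lemma 6 applies.

The 5-cycle C of an anchor has potential at most 21 − 20 = 1. So it has no chords or legs, and its potential is exactly 1. By the first part V(C) ≠ V. Now Claim 1(c) and connectedness give the statement about degrees. ∎

**Claim 3.** Every vertex has degree at least 2.

*Proof.* Let u have degree at most 1. If V = {u}, then either u has no leg, which is trivial, or admissibility allows us to apply Lemma 8(a).

So let u have a neighbour t ∈ V, and put X = {u}. If ℓ(u) ≤ 1, take R = ∅. If ℓ(u) = 2 and t is not an anchor, take R = {tu}. In both cases Claim 1(b), Lemma 8(a) and gluing solve I.

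Finally, let ℓ(u) = 2 and let t be an anchor with 5-cycle C. Then ρ(V(C)∪{u}) = 0, so this set is V. Use the white pattern with v = t, and put c(u) = c(t)+1 and u→t. ∎

We now classify the vertices of degree 2 and level at most 1. Such a vertex is

- *passive* if it has level 1;
- *special* if it has level 0 and is adjacent to an anchor;
- *light* if it has level 0 and is not adjacent to an anchor.

Any leg at a light vertex x is cheap. Indeed, two legs would make ρ({x}) negative, and a single leg of cost 4 would give ρ({x}) = 1, contrary to Claims 1(c) and 2.

The *nodes* are the non-passive vertices and the far ends of legs. An *arm* is a path between nodes, or a cycle from a node back to itself, whose inner vertices are all passive. By Claim 2, every edge and leg lies in exactly one arm, and no arm joins a node of degree 2 to itself.

**Claim 4.** No arm joins two light vertices.

*Proof.* Let x y₁…y_j z be such an arm, and let X be its vertex set. By Claim 2, each of x and z has either a cheap leg or an edge to A = V∖X. Let R be the set of these edges. Their ends in A are not anchors. By Lemma 8(b) and gluing, I[A;R] has no solution. So |R| = 2 by Claim 1(b), and I[A;R] is not admissible.

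Write R = {xt, zt′}, where possibly t = t′. A set B ⊆ A containing the end of one request has ρ(B) ≥ 1. If it contains the ends of both, then ρ(B) = ρ(B∪X) + 2 ≥ 2. Thus all potentials in I[A;R] are nonnegative.

Hence the requests create a 5-cycle C of level-1 vertices. Since t and t′ are not anchors, they are distinct vertices of C of level 0 in I, and the other three vertices of C have level 1. Then ρ(V(C)∪X) ≤ 2 − 2 = 0. By Claim 1(a) and admissibility, I consists of just C and the path t x y₁…y_j z t′.

Use the black pattern on C with v = t and a = 0, labelled so that t′ ∈ {p₁,p₃}. Then t′ is soft with colour 1. Put c(x) = 0 and x→t.

If j = 0, put c(z) = 2 and x→z→t′. If j ≥ 1, root x y₁…y_j at x or at y₁, keeping c(x) = 0. The two choices give y_j different colours, so one of them lets us cap z. In both cases I is solved, a contradiction. ∎

**Claim 5.** Let u have level 0 and degree 3. If two of its arms end at the same light vertex, then u has a leg or is adjacent to an anchor.

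*Proof.* Otherwise, let X be the vertex set of the cycle formed by these two arms, and request the third edge at u. Claim 1(b), Lemma 8(d) and gluing solve I. ∎

**Claim 6.** No vertex of level 0 and degree 3 has all three arms ending at light vertices.

*Proof.* Let u be such a vertex. By Claim 5, the light ends x₁, x₂, x₃ are distinct. Let X be the vertex set of the three arms. By Claim 4, each xᵢ has a cheap leg or an edge to a vertex of A = V∖X, and that vertex is not an anchor. Let R be the set of these edges. By minimality, Lemma 8(c) and gluing, it suffices to show that I[A;R] is admissible.

Let B ⊆ A contain the ends of exactly m requests.

- If m = 1, then ρ(B) ≥ 1.
- If m = 2, let X′ be the vertex set of the two corresponding arms, including u. Then B∪X′ is a proper subset of V, so ρ(B) = ρ(B∪X′) + 1 ≥ 2.
- If m = 3, then ρ(B) = ρ(B∪X) + 4 ≥ 4.

So all potentials in I[A;R] are nonnegative.

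Suppose that B is the vertex set of a new 5-cycle of level-1 vertices. In I it has m ≥ 1 vertices of level 0 and 5−m of level 1, so ρ(B) ≤ m. This excludes m = 3. The case m = 1 is impossible because no request ends at an anchor.

If m = 2, then ρ(B∪X′) = 1. But u has a neighbour outside B∪X′, and u is not an anchor because none of its arms returns to u. This contradicts Claim 1(c). ∎

**Claim 7.** An anchor of degree 3 has no special neighbour.

*Proof.* Let v be such an anchor, with 5-cycle C and special neighbour x. Put X = V(C)∪{x}. By gluing with R = ∅, it suffices to solve the instance on X with an arbitrary leg at x.

Use the first option of this leg, which makes x white, and direct x→v. If the far end is white, use the black pattern on C with a = c(x). If the far end is black, use the white pattern with a = c(x)−1. ∎

## 5. Proof of Theorem 4

### Discharging

Give each vertex v the charge 2d(v) − 5 + ℓ(v). Give the far end of each leg the cost of that leg minus 2. The total charge is −ρ(V) ≤ 0. Apply two rules.

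1. Each light vertex takes 1/2 along each of its two arms from the node at the other end.
2. Each special vertex takes 3/2 from each adjacent anchor.

The final charges are as follows.

- Passive vertices have charge 0. So do light vertices, by Claim 4.
- Far ends of legs have at least 1/2.
- A special vertex has at least −1 + 3/2 − 1/2 = 0. Equality requires its other arm to end at a light vertex.
- An anchor of degree 3 has at least 1/2, by Claim 7.
- An anchor of degree d ≥ 4 pays nothing along its 5-cycle, so it has at least 2d − 5 − (3/2)(d−2) = d/2 − 2 ≥ 0. Equality requires d = 4 and two special neighbours.
- A vertex of level 2 and degree 2 has at least 0. Equality requires both arms to end at light vertices.
- A non-anchor of level 0 and degree 3 has at least 0, by Claim 6. Equality requires exactly two arms to end at light vertices.
- Any other vertex has d ≥ 4, or d = 3 and ℓ ≥ 1. It has at least 3d/2 − 5 + ℓ > 0.

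Hence every final charge is 0. There are no legs, and every node that is neither light nor special has one of three kinds:

- **(α)** a vertex of level 2 and degree 2 whose arms both end at light vertices;
- **(β)** an anchor of degree 4 with two special neighbours, whose other arms end at light vertices;
- **(γ)** a non-anchor of level 0 and degree 3, exactly two of whose arms end at light vertices.

Call these nodes *centres*. The third arm of a γ-centre must end at another γ-centre, since the arms of all other non-light nodes are accounted for. Call this arm a *link*.

Each centre starts two paths to light vertices, called its *spokes*. Their inner vertices are passive, except that the first inner vertex of a spoke of a β-centre is special. Each light vertex ends exactly two spokes. The graph G is the union of the spokes, the links and the 5-cycles of the anchors.

### An auxiliary multigraph

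Let H be the multigraph on the centres with one edge for each link and one edge for each light vertex, the latter joining the centres of its two spokes. Then H is connected. Its γ-centres have degree 3, and its other centres have degree 2.

The multigraph H has no loops. A loop at an α-centre contradicts Claim 2, and a loop at a γ-centre contradicts Claim 5.

If there is a loop at a β-centre v, then G consists of the 5-cycle of v and one more cycle C′ through v. The path C′−v has at least two edges, and its ends have level 0. By (P), root it so that both ends get the same colour a. Direct both ends to v and use the black pattern. This solves I, a contradiction.

We seek φ: V(H) → ℤ₃ satisfying one constraint for each edge of H.

- For a link with ends u, u′, we require φ(u) ≠ φ(u′).
- For a light vertex whose spokes start at v and w and have i and j inner vertices, we require φ(v)+i ≠ φ(w)+j.

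Such a map gives a solution of I as follows. Colour each centre v with φ(v). Root each link using (P), and use the white pattern on the 5-cycle of each anchor. Colour the inner vertices of each spoke from v with φ(v)+1, φ(v)+2, …, directing them towards v. The two neighbours of each light vertex are now soft and differently coloured, so we cap all light vertices.

By (P), the constraint for a link with at least two edges may be dropped. Suppose there is such a link, or a centre of kind α or β. After the unnecessary constraints are dropped, every component has a vertex of degree at most 2. Assign φ greedily in order of decreasing distance from that vertex. At most two values are forbidden at each step, so I is solved.

We may therefore assume that H is 3-regular and every link is a single edge. We use the following theorem.

**Theorem (Bernshteyn, Kostochka and Pron [2]).** Let H be a connected loopless multigraph. Give each vertex v a set L(v) of at least d_H(v) values, and let each edge vw forbid the pairs in some matching between L(v) and L(w). If no choice of one value per vertex avoids all forbidden pairs, then each block of H is a complete graph or a cycle with all its edges replaced by the same number of parallel edges.

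Our constraints have this form, with L(v) = ℤ₃. Since I has no solution, φ does not exist, so every block of H is as described and in particular is regular. An end block contains a non-cut vertex, so it is 3-regular and hence is all of H. Thus H is K₄, or two vertices joined by three parallel edges.

### The two remaining cases

We use one observation.

**Re-rooting.** Suppose φ satisfies every constraint except possibly that of one light vertex x. Suppose also that the spoke from some centre u to x has an inner vertex, and that φ(u′) = φ(u)+1, where uu′ is a link. Then I has a solution.

To see this, note that in the colouring above, u is the root of the tree formed by u, u′ and the inner vertices of their spokes. If the constraint at x fails, move the root to the first inner vertex of the spoke from u to x, keeping the colour of u. This subtracts 2 from the colours of the inner vertices of that spoke and changes no other colour. Now x can be capped as well.

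**Case 1: H is a triple edge.** Let u, u′ be the centres and x₁, x₂ the light vertices.

Suppose all four spokes have inner vertices. Choose φ satisfying the constraints of the link and of x₂. By symmetry we may assume φ(u′) = φ(u)+1, and re-rooting applies.

Otherwise we may assume that x₁ is adjacent to u. Then G−u is a path from x₁ through u′ to the third neighbour z of u. Root this path at z, colour u black, and direct all three edges at u into u. The vertices x₁ and u′ have level 0, the vertex z is ready, and all other white vertices are soft. This solves I.

**Case 2: H = K₄.** Let the links be uu′ and ww′.

Suppose some spoke has an inner vertex, say the spoke at u that belongs to the edge uw of H. Put φ(u) = 0 and φ(u′) = 1. Ignoring the constraint of uw, choose φ(w′) and then φ(w). Each choice faces only two constraints. Now re-rooting applies.

Otherwise G is K₄ with the edges uw, uw′, u′w, u′w′ each subdivided once, and all levels are 0. Call the subdividing vertices p, q, r, s respectively. Colour u and w black, and put

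c(u′) = c(q) = 0,  c(w′) = c(r) = 1,  c(p) = c(s) = 2.

Use the arcs r→u′→s→w′→q, u→p and w→p, and direct the remaining four edges into u or w. This is a good colouring.

In every case I has a solution. This contradiction proves Theorem 4, and with it Theorems 1 and 2. ∎

## 6. Sharpness of the additive constant

The upper bound 18/7 is not new; as I recall, it goes back to [4]. For completeness, here is an example with a proof.

Let J consist of a path p₁p₂p₃p₄ and three further vertices q₁₃, q₁₄, q₂₄, where q_{ij} is adjacent to pᵢ and p_j.

**Proposition 9.** Every subgraph H of J satisfies 4|E(H)| ≤ 5|V(H)| + 1, and χ_s(J) ≥ 5.

*Proof.* The graph J has 7 vertices and 9 edges, so equality holds for J itself. Since J is 2-connected with cycle rank 3, every proper subgraph H has cycle rank at most 2. So |E(H)| ≤ |V(H)| + 1, and equality requires |V(H)| ≥ 4. Thus 4|E(H)| ≤ 5|V(H)|. In particular, mad(J) = 18/7.

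Suppose c is a star colouring of J with colours 1, 2, 3, 4. If a vertex y has two neighbours of the same colour, then neither of them has another neighbour of colour c(y). Up to reversing the path and renaming colours, there are three cases.

*Case c(p₁) = c(p₃) = 1.* Each of the colours of p₂ and q₁₃ appears on no other neighbour of p₁ or p₃. So the adjacent vertices q₁₄ and p₄ both get the one remaining colour, which is impossible.

*Case c(p₁) = c(p₄) = 1.* We may assume c(p₂) = 2 and c(p₃) = 3. Then c(q₁₄) = 4, which forces c(q₁₃) = 2 and c(q₂₄) = 3. The path q₁₃p₃p₂q₂₄ is 2-coloured.

*Case c(pᵢ) = i for all i.* By symmetry c(q₁₄) = 2. Then c(q₂₄) ≠ 1, so c(q₂₄) = 3. Since c(q₁₃) ∈ {2,4}, one of the paths q₁₃p₃p₂q₂₄ and q₁₃p₃p₄q₂₄ is 2-coloured. ∎

## References

1. M. O. Albertson, G. G. Chappell, H. A. Kierstead, A. Kündgen and R. Ramamurthi, Coloring with no 2-colored P₄'s, *Electron. J. Combin.* 11 (2004), R26.
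2. A. Bernshteyn, A. Kostochka and S. Pron, On DP-coloring of graphs and multigraphs, arXiv:1609.00763.
3. A. Brandt, M. Ferrara, M. Kumbhat, S. Loeb, D. Stolee and M. Yancey, I,F-partitions of sparse graphs, arXiv:1510.03381.
4. Y. Bu, D. W. Cranston, M. Montassier, A. Raspaud and W. Wang, Star coloring of sparse graphs, *J. Graph Theory* 62 (2009), 201–219.
5. I. Choi and B. Park, On star 5-colorings of sparse graphs, arXiv:1903.10133.
6. D. W. Cranston and D. B. West, An introduction to the discharging method via graph coloring, arXiv:1306.4434.
7. A. Kostochka and M. Yancey, Ore's conjecture on color-critical graphs is almost true, *J. Combin. Theory Ser. B* 109 (2014), 73–101.
8. C. Timmons, Star coloring high girth planar graphs, *Electron. J. Combin.* 15 (2008), R124.
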